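\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\Z{\mathrm{C}}
\newcommand\D{\mathrm{D}} \newcommand\Q{\mathrm{Q}} \newcommand\M{\mathrm{M}}
\newcommand\Pa{\mathrm{P}} \newcommand\C{\mathbf{C}} \newcommand\F{\mathbb{F}}
\newcommand\Sym{\mathrm{Sym}} \newcommand\Aut{\mathrm{Aut}} \newcommand\Out{\mathrm{Out}}
\newcommand\Hol{\mathrm{Hol}} \newcommand\Soc{\mathrm{Soc}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}} \newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}} \newcommand\PGL{\mathrm{PGL}}
\newcommand\GaL{\mathrm{\Gamma L}} \newcommand\PGaL{\mathrm{P\Gamma L}}
\newcommand\AGaL{\mathrm{A\Gamma L}}
\newcommand\PSU{\mathrm{PSU}} \newcommand\SU{\mathrm{SU}} \newcommand\GU{\mathrm{GU}}
\newcommand\Sp{\mathrm{Sp}} \newcommand\PSp{\mathrm{PSp}}
\newcommand\GO{\mathrm{O}} \newcommand\POm{\mathrm{P\Omega}}
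\newcommand\HS{\mathrm{HS}} \newcommand\J{\mathrm{J}}
\newcommand\gen[1]{\langle #1\rangle}
\renewcommand\le{\leqslant} \renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Metacyclic transitive subgroups]{A short proof of the classification of quasiprimitive groups with a metacyclic transitive subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Pan and Xia on finite quasiprimitive permutation groups with a metacyclic transitive subgroup. It needs no computer search and no classification of the factorizations of classical or sporadic groups. It also shows that three cases must be added to their list of almost simple groups.
\end{abstract}

\maketitle

\section{Introduction}

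A permutation group is \emph{quasiprimitive} if it has no intransitive normal subgroup other than $1$; every primitive group has this property. A group is \emph{metacyclic} if it is an extension of one cyclic group by another. Burnside and Schur studied primitive groups with a cyclic regular subgroup, and Wielandt \cite{Wielandt} those with a dihedral one. His paper led to the following problem.

\medskip
\noindent\textbf{Problem A.} Which finite primitive groups have a metacyclic regular subgroup?
\medskip

The cyclic case was completed by Jones \cite{Jones} and Li \cite{Li}. Li, Pan and Xia \cite{LPX}, who give the further history, treated the wider question in which the group is quasiprimitive and the subgroup is only transitive. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}\label{main}
Suppose that a finite quasiprimitive group $G\le\Sym(\Omega)$ has a metacyclic transitive subgroup $R$, and let $\omega\in\Omega$. Then $G$ is of one of the following types.
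\begin{itemize}
\item[(a)] Affine, of dimension at most $4$, with $(G,R,G_\omega)$ given by Theorem~\ref{HA}.
\item[(b)] Almost simple, with $(G,R,G_\omega)$ given by Theorem~\ref{AS}.
\item[(c)] Holomorph simple or simple diagonal, and primitive, with $(G,R)$ given by Theorem~\ref{Diag}.
\item[(d)] Product action, with $(G,R)$ given by Theorem~\ref{PA}.
\end{itemize}
\end{theorem}

Parts (a), (c) and (d) are as in \cite{LPX}. Part (b) consists of the quasiprimitive entries of \cite[Theorem~3.3]{LPX} and three more cases: a family with socle $\PSL_2(p)$, the socle $\PSU_4(8)$ in degree $4617$, and $\HS.2$ in degree $100$. All three occur (Remark~\ref{new}), so the theorem is false without them.

The proof in \cite{LPX} is an induction through the maximal factorizations of Liebeck, Praeger and Saxl \cite{LPS}. It also uses the classifications of Giudici \cite{Giudici} and Kazarin \cite{Kazarin}, and many \textsc{Magma} searches. The almost simple case could alternatively be extracted from the much larger classification of solvable factors by Li and Xia \cite{LX}, refined by Burness and Li \cite{BL}. We use instead two elementary facts, both in Lemma~\ref{basic}.
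\begin{itemize}
\item The degree is a product of two element orders of $R$. For a classical group this leaves little besides actions on subspaces.
\item If a prime $s$ divides the degree, then $R$ has a normal subgroup of order $s$, unless the $s$-part of the degree divides $t-1$ for another prime divisor $t$ of the degree. So the degree usually divides the order of a small, known normalizer.
\end{itemize}
We rely on the classification of finite simple groups through bounds on element orders \cite{GMPS}, the lists of maximal subgroups \cite{BHR,KL,Liebeck} and the \textsc{Atlas} \cite{Atlas}. Factorization theorems are quoted only for alternating and exceptional groups, where we use the same results as \cite{LPX}.

Several ideas are borrowed. From \cite{LPX} come the semiregularity of cyclic normal subgroups, the bounding of Sylow subgroups by their exponents, and the use of coordinate projections in the diagonal and product types. Comparing the degree with the maximal element order is the method of Guest, Morris, Praeger and Spiga \cite{GMPS}. Normalizers of cyclic subgroups are studied as factors in \cite{GGS}.

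Section~2 contains the general lemmas. Sections~3, 4 and 5 treat the almost simple, affine and diagonal types, and Section~6 completes the proof.

\section{Preliminaries}

All groups are finite. We write $n_s$ for the $s$-part of an integer $n$, and $\D_{k}$ for the dihedral group of order $k$. Throughout, $R$ is metacyclic, and we write
\[
R=N\gen b,\qquad N=\gen a\trianglelefteq R.
\]
Such a group is supersolvable, and its order is at most the square of its exponent. Since $R'\le N$, the group $R'$ is cyclic and $R$ induces a cyclic group of automorphisms on it. For example, $\Sy_3\times\AGL_1(5)$ is not metacyclic.

\begin{lemma}\label{basic}
Let $R$ be a metacyclic transitive permutation group of degree $n>1$.
\begin{itemize}
\item[(a)] Cyclic normal subgroups of $R$ are semiregular. Hence $|N|$ divides $n$, and $n/|N|$ divides $o(b)$.
\item[(b)] The largest prime divisor $r$ of $|R|$ divides $n$. The Sylow $r$-subgroup of $R$ is normal, and $R$ has a normal subgroup of order $r$.
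\item[(c)] Let $s$ be a prime divisor of $|R|$. Either $R$ has a normal subgroup of order $s$, or a Sylow $s$-subgroup is cyclic and acts faithfully on a subgroup of $N$ of prime order $t$. In the second case $t\mid n$ and $|R|_s\mid t-1$.
\item[(d)] If $n=2^i3^j$ with $i\ge2$, then $R$ has a central involution.
\end{itemize}
\end{lemma}

\begin{proof}
Every subgroup of a cyclic normal subgroup is normal, so it lies in no point stabilizer unless it is trivial. Also $\gen b$ is transitive on the $N$-orbits. This proves (a), and (b) follows from (a) and supersolvability.

For (c) we may assume that $s\nmid|N|$. Then the Sylow $s$-subgroup $S$ of $\gen b$ is Sylow in $R$, and $\C_S(N)$ is central in $R$. If $\C_S(N)=1$, then the cyclic group $S$ is faithful on some Sylow $t$-subgroup of $N$, and so, by coprimeness, on its subgroup of order $t$. Part (d) is (c) with $s=2$.
\end{proof}

\begin{lemma}\label{product}
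Let $|\Delta|=m\ge5$ and $k\ge2$, and let $R\le\Sym(\Delta)\wr\Sy_k$ be metacyclic and transitive on $\Delta^k$. Let $R_0$ be the intersection of $R$ with the base group. Then $k=2$, and both projections $R_1,R_2$ of $R_0$ are transitive on $\Delta$. Moreover:
\begin{itemize}
\item[(a)] for each prime $s$, one of $R_1,R_2$ has an element of order $m_s$;
\item[(b)] if the largest prime divisor $r$ of $m$ is odd, then a Hall $r'$-subgroup of $R$ centralizes an element of order $r$. Hence some $R_i$ has an element of order $r$ whose centralizer in $R_i$ has order divisible by $m/m_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $s$-subgroup of $R$. We may assume that $P\le Q\wr\Sy_k$, where $Q$ is a Sylow $s$-subgroup of $\Sym(\Delta)$. Choose a $Q$-orbit $\Gamma$ of length $m_s$. All $P$-orbits have length divisible by $m_s^k$, so $P$ is transitive on $\Gamma^k$. The group induced by $P\cap R_0$ on $\Gamma^k$ has exponent at most $m_s$, hence order at most $m_s^2$. Thus $m^{k-2}$ divides $k!$, and so $k=2$ or $(m,k)=(6,3)$.

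Suppose that $(m,k)=(6,3)$, and take $s=3$. Then $P$ is normal in $R$ and transitive on the coordinates, and $P\cap R_0$ has nontrivial projections $Q_1,Q_2,Q_3$. The points whose $i$-th coordinate is moved by $Q_i$ for all $i$ form a nonempty $R$-invariant set. So each $Q_i$ has two orbits of length $3$, and $R$ permutes the eight products of these orbits transitively. The normal $3$-subgroup $P$ must fix all eight, which is impossible as it moves the coordinates.

So $k=2$. If $R=R_0$ then both $R_i$ are transitive. Otherwise $R_0$ has at most two orbits and $R_1,R_2$ are conjugate, so again both are transitive. A Sylow $s$-subgroup of $R_0$ has order at least $m_s^2/2$, hence exponent at least $m_s$. This gives (a).

For (b), take $s=r$. Then $P$ is normal, lies in $R_0$, and is not cyclic because it is transitive on $\Gamma^2$. For a Hall $r'$-subgroup $D$ we have $P=[P,D]\C_P(D)$, and $[P,D]\le R'$ is cyclic. Hence $\C_P(D)\ne1$.
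\end{proof}

For a nonabelian simple group $T$, let $\mu(T)$ be the largest order of an element of $\Aut(T)$. The following values are from \cite[Section~2 and Table~3]{GMPS}.
\begin{itemize}
\item $\mu(\PSL_d(q))=(q^d-1)/(q-1)$ unless $(d,q)=(2,4)$ or $(3,2)$.
\item $\mu(\PSU_d(q))\le q^{d-1}+q$ for $q>2$; $\mu(\PSU_d(2))\le2^{d-1}+4$ for $d\ge6$; and $\mu(\PSU_5(2))=24$.
\item $\mu(T)\le q^{m+1}/(q-1)$ if $T\not\cong\A_6$ is symplectic or orthogonal of dimension $2m$ or $2m+1$ over $\F_q$.
\end{itemize}

\begin{lemma}\label{mu}
We have $|T|>\mu(T)^2$. Moreover, $|T|>4\mu(T)^2$ unless $T$ is $\A_5$, $\PSL_2(7)$ or $\A_6$.
\end{lemma}

\begin{proof}
Let $m(T)$ be the least index of a proper subgroup, so that $m(T)^2\le|T|$ by \cite{Lev}. By \cite[Theorem~1.2]{GMPS}, $\mu(T)<m(T)/4$ unless $T$ is alternating, linear, or one of twelve groups in the \textsc{Atlas}. For these use $\mu(\A_m)\le3^{m/3}$ ($m\ge7$), the formula above and \cite{Atlas}.
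\end{proof}

A \emph{primitive prime divisor} of $p^k-1$ is a prime $s$ modulo which $p$ has order $k$; thus $s\equiv1\pmod k$. By Zsigmondy's theorem, one exists for $p$ prime and $k\ge2$, unless $p^k=64$, or $k=2$ and $p$ is a Mersenne prime.

\section{Almost simple type}

In this section $G$ is almost simple and quasiprimitive of degree $n$, with socle $L$ and a metacyclic transitive subgroup $R$. Thus $G=LG_\omega=RG_\omega$. Put $\mu=\mu(L)$, so that $n\le\mu^2$ by Lemma~\ref{basic}. For a classical group over $\F_q$ we write $q=p^f$ with $p$ prime, and $\Pa_k$ is the stabilizer in $L$ of a (totally singular) $k$-space. Unreferenced facts about small groups are from \cite{Atlas}.

\begin{theorem}\label{AS}
Up to an automorphism of $L$, one of the following holds.
\begin{itemize}
\item[(a)] $L=\A_n$ in its natural action.
\item[(b)] $L=\PSL_d(q)$, $G\le\PGaL_d(q)$ and $q^{d-1}{:}\SL_{d-1}(q)\trianglelefteq L_\omega\le\Pa_1$, and $R$ is a subgroup of $\GaL_1(q^d)/\F_q^\times$ that is transitive on $1$-spaces. If $(d,q)$ is $(2,4)$, $(2,5)$, $(2,9)$, $(3,2)$ or $(4,2)$, then $L_\omega=\Pa_1$.
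\item[(c)] $L=\PSL_2(p)$ with $p\ge5$ prime, $R$ has index at most $2$ in $\AGL_1(p)$, and $L_\omega$ has index at most $2$ in $\D_{p+1}$.
\item[(d)] $(G,L_\omega,R)$ is in Table~\ref{tab1}. In row $2$, $G_\omega$ is $\Sy_{p-2}$ or $\A_{p-2}\times\Sy_2$. In the other rows it is the normalizer of $L_\omega$ in $G$.
\end{itemize}
\end{theorem}

\begin{table}[htbp]
\caption{($p\ge7$ is prime in rows 1 and 2)}\label{tab1}
\centering\small
\begin{tabular}{|r|l|l|l|l|}
\hline
row & $G$ & $L_\omega$ & $n$ & $R$\\ \hline
1 & $\A_p$, $\Sy_p$ & $\Sy_{p-2}$ & $\binom p2$ & $\AGL_1(p)$; $\Z_p{:}\Z_{(p-1)/2}$ if $4\mid p+1$\\
2 & $\Sy_p$ & $\A_{p-2}$ & $p(p-1)$ & $\AGL_1(p)$\\
3 & $\PSL_2(11)$, $\PGL_2(11)$ & $\A_4$ & 55 & $\Z_{11}{:}\Z_5$, $\Z_{11}{:}\Z_{10}$\\
4 & $\PSL_2(11)$ & $\A_5$ & 11 & $\Z_{11}$, $\Z_{11}{:}\Z_5$\\
5 & $\PGaL_2(16)$ & $\A_5$ & 68 & $\Z_{17}{:}\Z_8$\\
6 & $\PSL_2(19)$ & $\A_5$ & 57 & $\Z_{19}{:}\Z_9$\\
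7 & $\PSL_2(23)$ & $\Sy_4$ & 253 & $\Z_{23}{:}\Z_{11}$\\
8 & $\PSL_2(29)$ & $\A_5$ & 203 & $\Z_{29}{:}\Z_7$, $\Z_{29}{:}\Z_{14}$\\
9 & $\PSL_2(59)$ & $\A_5$ & 1711 & $\Z_{59}{:}\Z_{29}$\\
10 & $\PSL_3(3)$ & $\AGaL_1(9)$ & 39 & $\Z_{13}{:}\Z_3$\\
11 & $\PGaL_3(4)$ & $2^4{:}\D_{10}$ & 126 & $(\Z_7{:}\Z_3)\times\Sy_3$\\
12 & $\PSL_3(8).3$, $\PSL_3(8).6$ & $2^{3+6}{:}7^2$ & 657 & $\Z_{73}{:}\Z_9$, $\Z_{73}{:}\Z_{18}$\\
13 & $\PSL_5(2)$ & $\Pa_2$ & 155 & $\Z_{31}{:}\Z_5$\\
14 & $\PSU_3(8).3^2$, $\Aut(\PSU_3(8))$ & $\Pa_1$ & 513 & $\Z_{57}{:}\Z_9$, $\Z_{57}{:}\Z_{18}$\\
15 & $\PSU_4(8).3$, $\PSU_4(8).6$ & $\Pa_2$ & 4617 & $\Z_{513}{:}\Z_9$, $\Z_{513}{:}\Z_{18}$\\
16 & $\PSp_4(3)$, $\PSp_4(3).2$ & $2^4{:}\A_5$ & 27 & $\Z_9{:}\Z_3$, $\Z_9{:}\Z_6$\\
17 & $\M_{11}$ & $\M_{10}$ & 11 & $\Z_{11}$, $\Z_{11}{:}\Z_5$\\
18 & $\M_{11}$ & $\M_9{:}2$ & 55 & $\Z_{11}{:}\Z_5$\\
19 & $\M_{12}$ & $\M_{11}$ & 12 & $\Z_6\times\Z_2$, $\D_{12}$\\
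20 & $\M_{22}.2$ & $\PSL_3(4)$ & 22 & $\D_{22}$, $\Z_{11}{:}\Z_{10}$\\
21 & $\M_{23}$ & $\M_{22}$ & 23 & $\Z_{23}$, $\Z_{23}{:}\Z_{11}$\\
22 & $\M_{23}$ & $\PSL_3(4){:}2$, $2^4{:}\A_7$ & 253 & $\Z_{23}{:}\Z_{11}$\\
23 & $\M_{24}$ & $\M_{23}$ & 24 & $\D_{24}$, $\D_8\times\Z_3$\\
24 & $\HS.2$ & $\M_{22}$ & 100 & $\Z_5\times\AGL_1(5)$\\ \hline
\end{tabular}
\end{table}

The five small cases of (b) are tabulated separately in \cite{LPX}. The first is the natural action of $\A_5$. In the others, $R$ is a transitive subgroup of $\D_{12}$, $\Z_{10}{:}\Z_4$, $\Z_7{:}\Z_3$ or $\Z_{15}{:}\Z_4$ respectively, which gives the lists there.

\begin{remark}\label{new}
Case (c) and rows 15 and 24 are absent from \cite[Theorem~3.3]{LPX}. The underlying factorizations are known: see \cite[Theorem~3.1]{LPX} for the first, and \cite[Theorem~3]{BL} for the other two. We check that they give metacyclic regular subgroups.

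For $p\equiv3\pmod4$, the subgroups $\Z_p{:}\Z_{(p-1)/2}$ and $\D_{p+1}$ have coprime orders whose product is $|\PSL_2(p)|$.

In $\PSU_4(8).3$, let $\Z_{513}{:}\Z_9\le\GaL_1(8^6)$ act on a nondegenerate hyperplane $H$. It induces on $H$ the group $\Z_{57}{:}\Z_9$ of row 14, which is regular on the $513$ singular points of $H$ (see \cite[Theorem~3]{BL}). Each totally singular line meets $H$ in one point, and the nine scalars of $H$ permute the nine such lines through that point regularly.

In $\HS.2$, a $5B$-element has centralizer $\Z_5\times\Sy_5$, which contains $\Z_5\times\AGL_1(5)\cong\Z_5{:}\Z_{20}$. The elements of prime order in this subgroup lie in the classes $5A$, $5B$ and $2B$, none of which fixes any of the $100$ points.
\end{remark}

\begin{lemma}\label{L2}
Theorem~\ref{AS} holds if $L=\PSL_2(q)$ with $q\ge5$.
\end{lemma}

\begin{proof}
Put $c=\gcd(2,q-1)$. We use Dickson's list of subgroups \cite[II.8.27]{Huppert}, and the fact that $L$ has one class of involutions. Since $n>cf=|\Out(L)|$, we have $R\cap L\ne1$. So $R$ has a normal subgroup $\gen x\le L$ of prime order.

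\textbf{Case 1.} $o(x)\ne p$. Then $R$ lies in a torus normalizer of order $2f(q\pm1)$, so $n_p\mid2f$. In particular, $p$ divides $|L_\omega|$.

Suppose that $L_\omega$ lies in no conjugate of $\Pa_1$. For odd $p$ this gives $n_p\ge\sqrt q>f$, so $p=2$. If $|R|_2=(2f)_2$, then $R$ contains an involution of $L$, which has a fixed point. So $n_2\mid f$ in any case. This leaves only $q=16$ and $L_\omega=\A_5$. Here $R$ is not regular, and row 5 results.

Now let $L_\omega\le\Pa_1$. As $q+1$ divides $n$, the torus has order $q+1$, and $j=|\Pa_1:L_\omega|$ divides $2f$. Put $U=\mathbf O_p(\Pa_1)$. If $U\not\le L_\omega$, then $L_\omega/(L_\omega\cap U)$ embeds in the multiplicative group of a proper subfield of $\F_q$, whence $j\ge p(\sqrt q+1)/c>2f$. So $U\le L_\omega$, as (b) requires.

Finally, suppose that $q\in\{5,9\}$ and $j>1$. Here $\Pa_1/U$ is the Frattini subgroup of $\mathbf N_{\Aut(L)}(U)/U$, so $G\ne\Aut(L)$ and $|R|\le f(q+1)$. Then $q=9$, $n=|R|=20$ and $R\cap L=\D_{10}$. But the involutions of $L$ have fixed points, a contradiction.

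\textbf{Case 2.} $o(x)=p$. The group $R\cap L\le\Pa_1$ is metacyclic and normalizes $\gen x$, so its order divides $p^2$ or $p(p-1)$. Thus $n\le p^2cf$.

Let $f\ge2$. Then $q\ne8$, since otherwise $n\mid12$. A primitive prime divisor of $p^{2f}-1$ does not divide $n$, so $L_\omega\le\D_{2(q+1)/c}$ or $L_\omega=\A_5$. The bound on $n$ forces $q=9$. Now $R$ is a proper subgroup of $\Sy_3\times\Sy_3$, so $n\le18$ and (a) holds.

Let $f=1$. Then $R\le\AGL_1(p)$, so $|L_\omega|$ is prime to $p$ and divisible by $(p+1)/2$. If $L_\omega\le\D_{p+1}$, then (c) holds. Otherwise $L_\omega$ is $\A_4$, $\Sy_4$ or $\A_5$. If $G=L$, then $p+1$ divides $|L_\omega|$. If $G\ne L$, then $L_\omega=\A_4$, $G_\omega=\Sy_4$, $p\equiv\pm3\pmod8$ and $p+1\mid24$. We obtain (a) with $n=5$, (b) with $(d,q)=(3,2)$, and rows 3, 4 and 6--9. In row 6, $R\ne\Z_{19}{:}\Z_3$ because elements of order $3$ have fixed points.
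\end{proof}

\begin{lemma}\label{nonclassical}
Theorem~\ref{AS} holds if $L$ is $\A_m$ with $m\ge7$, sporadic, or exceptional.
\end{lemma}

\begin{proof}
By \cite{HLS}, an almost simple exceptional group is not the product of two core-free subgroups one of which is solvable. (We count the Tits group as sporadic.)

\textbf{Case 1.} $L=\A_m$. By \cite[Theorem~D]{LPS}, one of the factors $R,G_\omega$, say $X$, satisfies one of the following:
\begin{itemize}
\item $\A_{m-k}\trianglelefteq X\le\Sy_{m-k}\times\Sy_k$ with $1\le k\le5$, and the other factor is $k$-homogeneous;
\item $m=8$ and $X=\AGL_3(2)$;
\item $m=10$ and $X=\PSL_2(8)$ or $\PSL_2(8).3$.
\end{itemize}
The last is impossible, as it gives $n>30^2$. Suppose that the first holds with $X=G_\omega$. If $k=1$, we have (a). If $k\ge2$, then $R$ is $2$-homogeneous and supersolvable, so $m=p$ is prime and $R\le\AGL_1(p)$. Then $n\mid p(p-1)$, which gives rows 1 and 2.

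In the remaining cases $m\le8$ and $7\nmid n$, so $L_\omega$ contains a $7$-cycle. Unless (a) holds, $L_\omega$ lies in $\PSL_3(2)$ or $\AGL_3(2)$, and $15\mid n$. By Lemma~\ref{basic}(b), $R\le\AGL_1(5)\times\Sy_{m-5}$. So $m=8$, and $n\mid60$ because $R$ is metacyclic. As $\AGL_3(2)$ has no subgroup of index $2$ or $4$, we have (b) with $(d,q)=(4,2)$.

\textbf{Case 2.} $L$ is sporadic. Take a maximal subgroup $M\ge G_\omega$ of $G$. It is core-free, so Lemma~\ref{basic} applies to the action of degree $n_0=|G:M|$. The bound $n_0\le\mu^2$ leaves the Mathieu groups, $\J_1$, $\J_2$, $\HS$, $\mathrm{McL}$ and $\mathrm{Co}_3$. Let $r$ be the largest prime divisor of $n_0$. If $r\ge7$, then $R$ lies in the normalizer of a subgroup of order $r$, and the order of this normalizer is divisible by $n_0$ only in rows 17, 18 and 20--22. If $r\le5$, then $n_0\in\{12,24,100,144\}$.

By Lemma~\ref{basic}(d), if $n_0\ne100$ then $R$ centralizes a fixed-point-free involution. This excludes $\M_{11}$ in degree $12$, and $\M_{12}$ in degree $144$ (by the centralizer orders). For $\M_{12}$ in degree $12$, the group $R$ lies in $2\times\Sy_5$ and normalizes a subgroup of order $3$. So $R<2^2\times\Sy_3$, giving row 19.

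For $\M_{24}$, $R$ is a $\{2,3\}$-group normalizing a semiregular subgroup of order $3$, so $R\le\Sy_3\times\PSL_3(2)$. As $8\mid|R|$, we get $R<\Sy_3\times\D_8$ and $|R|=24$. The involutions of the factor $\Sy_3$ have fixed points, so $R=\Z_3{:}\D_8$, giving row 23.

Let $n_0=100$, so $L$ is $\J_2$ or $\HS$. The Sylow $5$-subgroup of $R$ is $\Z_5^2$, and no involution of $G$ has centralizer of order divisible by $25$. By Lemma~\ref{basic}(c), $R=\Z_5^2{:}\Z_4$ with $\Z_4$ faithful, and so $R=\Z_5\times\AGL_1(5)$ as $R'$ is cyclic. Now $\J_2.2$ has no element of order $20$, and in $\HS$ the tenth power of such an element has fixed points. This gives row 24.

In each case $|M:G_\omega|$ divides $|R|/n_0\in\{1,5,11\}$. As $\M_{10}$, $\PSL_3(4)$ and $\M_{22}$ have no subgroup of index $5$ or $11$, we have $G_\omega=M$.
\end{proof}

From now on $L$ is classical of dimension $d\ge3$, and not isomorphic to $\PSL_2(7)$, $\A_6$ or $\A_8$. We regard $\PSU_4(2)$ as $\PSp_4(3)$. Let $\mathcal W$ be the Weyl group of the ambient algebraic group. Call a prime \emph{admissible} if it does not divide $p(p-1)|\mathcal W||\Out(L)|$. A primitive prime divisor of $p^{ef}-1$ is admissible if $e\ge d$ and $L$ is linear or unitary, or if $e\ge\lfloor d/2\rfloor$ and $L$ is symplectic or orthogonal.

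\begin{lemma}\label{admissible}
If an admissible prime $s$ divides $n$, then $R$ has a normal subgroup $\gen x\le L$ of order $s$. In particular, $n$ divides $\nu=|\mathbf N_{\Aut(L)}(\gen x)|$.
\end{lemma}

\begin{proof}
All $s$-elements of $G$ lie in $L$. If the claim fails, then by Lemma~\ref{basic}(c) the group $L$ contains a Frobenius group $\gen y{:}\Z_s$ with $y$ of prime order $t$. As $s\mid t-1$, we have $t\ne p$, so $y$ lies in a maximal torus. Conjugate elements of a maximal torus are conjugate under $\mathcal W$, so $s$ divides $|\mathcal W|$, a contradiction.
\end{proof}

\begin{lemma}\label{list}
Let $M$ be a maximal subgroup of $L$ with $|L:M|\le\mu^2$. Up to an automorphism of $L$, one of the following holds.
\begin{itemize}
\item[(i)] $M$ is parabolic.
\item[(ii)] $M$ is the stabilizer of a nonsingular point of a unitary or orthogonal space, or $L=\Sp_{2m}(q)$ with $q$ even and $M=\GO^\pm_{2m}(q)$ is the stabilizer of a quadratic form. Here $\PSL_4(q)$, $\PSU_4(q)$ and $\PSp_4(q)$ with $q$ odd are also viewed as $\POm_6^+(q)$, $\POm_6^-(q)$ and $\Omega_5(q)$.
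\item[(iii)] $L=\PSL_3(q_0^2)$, and $M$ is of type $\SL_3(q_0)$ or $\SU_3(q_0)$.
\item[(iv)] $L$ and $|L:M|$ are among the following:
\[
\begin{array}{lll}
\PSL_3(3):144, & \PSL_3(4):56, & \PSU_3(3):36,\,63,\\
\PSU_3(5):50,\,175, & \PSp_4(3):27, & \PSU_4(3):162,\,567,\\
\Sp_6(2):120, & \Omega_7(3):1080, & \Omega_8^+(2):960.
\end{array}
\]
\end{itemize}
\end{lemma}

\begin{proof}
This is a comparison of orders with the bounds for $\mu$ in Section~2. For $d\le12$ the maximal subgroups are listed in \cite[Chapter~8]{BHR}. For $d\ge13$ we have $\mu^2<q^{2d}$. By \cite[Theorem~4.1]{Liebeck}, a non-geometric maximal subgroup has socle $\A_{d+1}$ or $\A_{d+2}$, or has order less than $q^{3d}$ ($q^{6d}$ if $L$ is unitary), so its index exceeds $\mu^2$. The orders of the geometric subgroups in \cite[Chapter~4]{KL} leave only (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AS}]
By Lemmas~\ref{L2} and~\ref{nonclassical}, we may assume that $L$ is as above. Choose $M\ge L_\omega$ as in Lemma~\ref{list}. Table~\ref{tab2} assigns an integer $e$ to $L$ and gives $\nu$ for a primitive prime divisor $s$ of $p^{ef}-1$. In each row, $\mathbf N_{\Aut(L)}(\gen x)$ is the normalizer of a maximal torus. For $\PSL_3(4)$ we take $s=7$. Then $s$ exists unless $L$ is $\PSL_6(2)$, $\Sp_6(2)$ or $\Omega_8^+(2)$.

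\begin{table}[htbp]
\caption{}\label{tab2}
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$L$ & $e$ & $\nu$\\ \hline
$\PSL_d(q)$ & $d$ & $2df(q^d-1)/(q-1)$\\
$\PSU_d(q)$, $d$ odd & $2d$ & $2df(q^d+1)/(q+1)$\\
$\PSU_d(q)$, $d$ even & $2d-2$ & $2(d-1)f(q^{d-1}+1)$\\
$\PSp_{2m}(q)$, $\Omega_{2m+1}(q)$, $\POm^-_{2m}(q)$ & $2m$ & $2mf(q^m+1)$, doubled for $\Sp_4(2^f)$\\
$\POm^+_{2m}(q)$, $m\ge4$ & $2m-2$ & $4(m-1)f(q^{m-1}+1)(q+1)$, tripled for $m=4$\\ \hline
\end{tabular}
\end{table}

\textbf{Case 1.} $M$ is of type (ii), with one of the following indices:
\[
\begin{array}{ll}
q^m(q^m-1)/2 & \text{for }\Sp_{2m}(q)\text{ or }\Omega_{2m+1}(q),\ m\ge2,\\
q^{m-1}(q^m-1)/\gcd(2,q-1) & \text{for }\POm^+_{2m}(q),\ m\ge3,\\
q^{m-1}(q^m-1)/(q+1) & \text{for }\PSU_m(q),\ m\text{ even}.
\end{array}
\]
We show that this case does not occur. The ratio $\mu^2/|L:M|$ is less than the index of any proper subgroup of $M^{(\infty)}$. So $L_\omega\ge M^{(\infty)}$, and $G_\omega$ normalizes $M$. We may therefore replace $\Omega$ by the corresponding $L$-orbit of points or forms of the space $V$.

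Suppose first that $p^{mf}-1$ has a primitive prime divisor. Let $x$ be the element given by Lemma~\ref{admissible} for this prime, lifted to an isometry of the same order. As $x$ has no fixed point on $\Omega$, we have $\dim\C_V(x)\le1$, and $[V,x]$ is a sum of two irreducible modules. Let $C$ be the group of linear similarities centralizing $x$, and $\widetilde C$ the group of semisimilarities normalizing $\gen x$. The linear part of $\widetilde C/C$ is semiregular on the nontrivial eigenvalues of $x$.

If the two modules are not isomorphic, then $C$ is a $p'$-group and $|\widetilde C:C|$ divides $2mf$. If they are isomorphic, then $m$ is even, $|\widetilde C:C|$ divides $mf$, and $C$ is an extension of $\GU_2(q^{m/2})$ by a $p'$-group. The Sylow $p$-subgroups of $C$ are then elementary abelian of order $q^{m/2}$. Hence
\[
n_p\mid 2mf,\qquad\text{or}\qquad m\text{ is even and }n_p\mid\min\{p^2,q^{m/2}\}\,mf.
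\]
The only solutions are $\Sp_4(4)$, $\Sp_8(2)$ and $\Omega_8^+(2)$, all with $n=120$. In each of them $R\le\Sp_8(2)$ normalizes an element of order $5$ with no nonzero fixed vector, so $R\le(\Z_5\times\A_5).\Z_4$. Then $6$ divides $|R\cap\A_5|$, so $R=(\Z_5\times\Sy_3).\Z_4$. This group induces $\Z_2\times\Z_4$ on $\Z_{15}\le R'$, a contradiction.

Next let $p^{mf}=64$. The prime $7$ is admissible, and the resulting element $x$ has $\C_V(x)=0$. View $V$ as a symplectic space $\F_2^{12}$. The normalizer of $\gen x$ in $\Sp_{12}(2)$ is $\GL_2(8).\Z_6$, so $|R|_2\le8$, whereas $16\mid n$.

Finally let $L=\Omega_5(p)$ with $p$ a Mersenne prime. Then $p$ is the largest prime divisor of $n$, so the Sylow $p$-subgroup $P$ of $R$ is normal and $R$ fixes a nonzero totally singular subspace $E$. Some points of $\Omega$ are perpendicular to a given singular point and some are not, so $\dim E=2$. The map $\gen v\mapsto E\cap v^\perp$ shows that $R$ is transitive on the $p+1$ points of $E$. Hence $P$ fixes them all and lies in the unipotent radical $U=p^{1+2}$, of exponent $p$. So $|P|=p^2$, and $P/\mathbf Z(U)$ is an $R$-invariant point of $U/\mathbf Z(U)$. But the points of $U/\mathbf Z(U)$ correspond to those of $E$, a contradiction.

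\textbf{Case 2.} $L=\PSL_d(q)$ and $M$ is parabolic. Here $\mu=(q^d-1)/(q-1)$.

Suppose that $L\ne\PSL_6(2)$. Then $s\mid n$, so $R$ normalizes a Singer group and $n\mid2df\mu$. If $M=\Pa_k$ with $2\le k\le d/2$, this forces $(d,k)=(5,2)$, $q\le3$ and $|M:L_\omega|\le2$. Then $G_\omega$ normalizes $M$, so $G$ contains no duality and $n\mid5\mu$. This gives row 13. So let $M=\Pa_1$.

If $G$ contains a duality, then $L_\omega$ also fixes a hyperplane, so $2df$ is divisible by $q^{d-1}$ or by $(q^{d-1}-1)/(q-1)$. Hence $d=3$, $q\in\{5,8\}$ and $L_\omega$ is a Borel subgroup. For $q=5$, the group $R=\Z_{31}{:}\Z_6$ would be regular on flags, but it contains a polarity, which fixes a flag. For $q=8$ we get row 12.

If $G\le\PGaL_d(q)$, then $j=|\Pa_1:L_\omega|$ divides $df$. Either (b) holds, or the normal subgroup $Y=q^{d-1}{:}\SL_{d-1}(q)$ of $\Pa_1$ has a proper subgroup of index dividing $j$. Assume the latter. If $(d,q)=(3,3)$, we get row 10. Otherwise $Y$ is perfect, so $df$ is at least the minimal degree of $\PSL_{d-1}(q)$. This forces $d=3$ and $q\in\{4,8,9\}$. The first two give rows 11 and 12. The third is impossible, as $\PGL_2(9)$ has no subgroup of index $6$.

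Now let $L=\PSL_6(2)$. The prime $31$ is admissible with $\nu=310$, so $31\nmid n$. Hence $M=\Pa_1$, and $L_\omega$ is $\Pa_1$ or $\GL_5(2)$. In the second case $G\le\GO_{12}^+(2)$ acts on the nonsingular vectors of $V\oplus V^*$, which Case~1 excludes. In the first, $R$ is transitive on nonzero vectors, so its normal subgroup of order $7$ is homogeneous and $R\le\GaL_2(8)$. Lemma~\ref{L2}, applied to the projective line over $\F_8$, gives $R\le\GaL_1(64)$, and (b) holds.

\textbf{Case 3.} $M$ is any other subgroup of type (i) or (ii), and $L$ is not $\Sp_6(2)$ or $\Omega_8^+(2)$. Then $s$ divides $|L:M|$, so $|L:M|$ divides $\nu$. For type (ii), the $p$-part of the index is $q^{d-1}$ (unitary), $q^{m-1}$ (minus type) or $q^m/\gcd(2,q)$. Comparing these, and the parabolic indices, with Table~\ref{tab2} leaves three possibilities.

(1) $(L,M)=(\PSU_3(q),\Pa_1)$ or $(\PSU_4(q),\Pa_2)$ with $q+1\mid6f$, that is, $q=5$ or $8$. For $q=8$ the group $M$ has no subgroup of index $2$, and we get rows 14 and 15. For $\PSU_3(5)$, $R$ would be regular of order $126$, but every involution of $\Aut(L)$ fixes a singular point. For $\PSU_4(5)$, $R$ fixes a nondegenerate hyperplane and is transitive on its singular points, which we have just excluded.

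(2) $L=\PSp_4(3)$ and $n=\nu=40$. Then $R=\Z_2\times\AGL_1(5)$ is regular. In $\Aut(L)=W(E_6)$ it contains a product of three commuting reflections, and this class ($2D$) has fixed points in both actions of degree $40$.

(3) $L$ is $\Sp_4(4)$, $\Sp_8(2)$ or $\Omega_8^-(2)$, and $|L:M|=136$. Here $|M:L_\omega|\le2$, so $G$ acts on the cosets of $M$, as a subgroup of $\Sp_8(2)$ on the quadratic forms of plus type. Then $R=\Z_{17}{:}\Z_8$ is regular on these forms, but every involution of $\Sp_8(2)$ fixes one of them.

\textbf{Case 4.} The remaining groups. For type (iii), $n$ is divisible by $q_0^3(q_0^2+1)$. A primitive prime divisor of $p^{2f}-1$ is admissible with $\nu=4f(q^2-1)$, which forces $q=4$ and $n=\nu=120$. Then $R$ is regular and contains an involution of $L$. This is impossible, as $|L_\omega|$ is even and $L$ has one class of involutions.

Lemma~\ref{admissible} excludes each of the following, because the index does not divide $\nu$.
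\[
\small
\begin{array}{c|cccccccc}
L&\PSL_3(4)&\PSU_3(3)&\PSU_3(5)&\PSU_4(3)&\Sp_6(2)&\Sp_6(2)&\Omega_7(3)&\Omega_8^+(2)\\ \hline
|L:M|&56&63&175&567&63&135&1080&135,\,960\\
s&7&7&7&7&7&5&5&5\\
\nu&252&42&126&168&42&120&960&2400
\end{array}
\]
Seven pairs $(L,|L:M|)$ are left.

For $(\PSL_3(3),144)$ and $(\PSU_3(3),36)$, the bound $n\le\mu^2$ gives $L_\omega=M$. No involution centralizer in $\Aut(L)$ has order divisible by $9$, contrary to Lemma~\ref{basic}(d).

For $(\PSU_3(5),50)$ we have $7\nmid n$, and $125\nmid n$ since the Sylow $5$-subgroups have exponent $5$. So $n=50$ and $G\le L.2$. No involution centralizer has order divisible by $25$. By Lemma~\ref{basic}(c), a Sylow $2$-subgroup of $R$ is cyclic of order $2$ or $4$, and it has no fixed point as $n$ is even. But every element of order $2$ or $4$ in $L.2$ lies in a point stabilizer $\Sy_7$.

For $(\PSU_4(3),162)$, all cubes in a Sylow $3$-subgroup lie in its centre, of order $3$. So $|R|_3\le27$, a contradiction.

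For $(\Sp_6(2),120)$, Lemma~\ref{admissible} gives $R=\Sy_3\times\AGL_1(5)$, which is not metacyclic.

For $(\Sp_6(2),36)$, $R$ is transitive on the forms of plus type, and has a normal subgroup of order $3$ fixing none of them. This subgroup fixes no nonzero vector, so it fixes a unique form, of minus type. Hence $R\le\GO_6^-(2)=\Aut(\PSp_4(3))$ in its action of degree $36$, which Case~1 excludes.

For $(\PSp_4(3),27)$ we have $n\le144$ and $5\nmid n$, so $n=27$. Elements of order $9$ generate their own centralizers in $\Aut(L)$. By Lemma~\ref{basic}(a) this forces $|N|=9$, so $R\le\Z_9{:}\Z_6$, and row 16 results.
\end{proof}

\section{Affine type}

\begin{theorem}\label{HA}
Let $G\le\AGL_d(p)$ be primitive with socle $V=\Z_p^d$, and let $R\le G$ be metacyclic and transitive. Then one of the following holds.
\begin{itemize}
\item[(a)] $d=1$ and $\Z_p\le R\le G\le\AGL_1(p)$.
\item[(b)] $d=2$, $R$ contains a group $\Z_p.\Z_p$, and $G_\omega\le\GL_2(p)$ is irreducible.
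\item[(c)] $G=\AGL_3(2)$, and $R$ is $\Z_4\times\Z_2$, $\D_8$ or $\Q_8$.
\item[(d)] $p^d=3^3$; $R$ is $\Z_9\times\Z_3$, $3^{1+2}_-$ or $\Z_9{:}\Z_6$; and $G_\omega$ is $\A_4$, $\Sy_4$, $\Z_{13}{:}\Z_3$ or $\SL_3(3)$, or the direct product of one of these with $\Z_2$.
\item[(e)] $p^d=2^4$; $R$ is of shape $\Z_4{:}\Z_4$ or $\Z_8{:}\Z_2$, or is $\Q_{16}$; and $G_\omega$ is $\AGL_1(5)$, $\Z_3^2{:}\Z_4$, $\Z_{15}{:}\Z_4$, $\Z_3^2{:}\D_8$, $\A_5$, $\Sy_5$, $\A_5\times\Z_3$, $\A_5{:}\Sy_3$, $\A_6$, $\Sy_6$, $\A_7$ or $\GL_4(2)$.
\end{itemize}
\end{theorem}

In (e), the group $\Z_3^2{:}\Z_4$ is misprinted as $\Z_3^3{:}\Z_4$ in \cite{LPX}. Identify $\Omega$ with the coset $w+V$ in a space $W=V\oplus\gen w$, so that $G\le\GL(W)$. A Sylow $p$-subgroup of $R$ is transitive on $\Omega$.

\begin{lemma}\label{pgroup}
Let $P=\gen a\gen b$, with $\gen a\trianglelefteq P$, be a transitive $p$-subgroup of $\AGL_d(p)$, where $d\ge3$. Then $p^d\in\{8,16,27\}$ and $P$ is regular.
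\end{lemma}

\begin{proof}
The group $P$ is unitriangular on $W$, so its exponent is at most the least power $e$ of $p$ with $e\ge d+1$. If $|P|=e^2$ with $e\in\{4,8,9\}$, then $P=\Z_e{:}\Z_e$. Its elements of order $p$ are then central, so it is regular. This settles $d=3$. Since $P$ is transitive on $V/U$ for each invariant subspace $U$, three cases remain.

\textbf{Case 1.} $p^d=3^4$. Here $P=\Z_9{:}\Z_9$, and every element outside $\Phi(P)=\gen{a^3,b^3}$ has order $9$. Let $I$ be the augmentation ideal of $\F_3P$ and put $W_i=WI^i$. Then $P'\le\Phi(P)\subseteq1+I^3$. The nine points of $w\Phi(P)$ lie in $w+W_3$, so $\dim W_3\ge2$ and $\dim W_1/W_2=1$. Hence some $h\notin\Phi(P)$ has $w(h-1)\in W_2$. As $h-1$ commutes with $I$ modulo $I^3$, induction gives $W_i(h-1)\le W_{i+2}$. So $h^3=1$, a contradiction.

\textbf{Case 2.} $p^d=2^4$ and $|P|=32$. The element $b^2$ is central, as $\Aut(\gen a)$ has exponent at most $2$. If $\gen a\cap\gen b=1$, then all involutions are central and $P$ is regular, which it is not. So $o(a)=o(b)=8$ for every choice of $b$, and all elements outside $\Phi(P)$ have order $8$. Such elements are single Jordan blocks on $W$. So none of them stabilizes $w+U$, where $U$ is an invariant hyperplane of $V$. But this stabilizer has index $2$ in the noncyclic group $P$, a contradiction.

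\textbf{Case 3.} $p^d=2^5$. Here $P$ is regular. If $o(a)=8$, put $(g,h)=(a,b)$. Otherwise we may assume that $P=\Z_4{:}\Z_8$ with $a^b=a^{-1}$, and put $(g,h)=(b,a)$; then $g^2=(gh)^2$ is central. In both cases $g$ has order $8$, and $h^2$ is central and not in $\gen g$. We contradict regularity by showing that $wh^2\in w\gen g$.

Put $X=g-1$ and $F=\F_2[X]\le\mathrm{End}(W)$. Then $X^6=0$ and $wX^4\ne0$. Either $W=wF$, and we put $u=0$; or $X^5=0$ and $W=wF\oplus\gen u$ with $u\in V$ and $uX=0$. Write $wh=wy+\varepsilon u$ with $y\in1+XF$.

Suppose that $g=a$. Then $h$ normalizes $F$ and $uh\in u+\gen{wX^4}$, so $wh^2\in wyy^h\gen{g^4}$. Write $y=g^i(1+\alpha X^3+\beta X^5)$. As $g^h$ is an odd power of $g$, we have $X^h\equiv X+\gamma(X^2+X^3)\pmod{X^4}$ for some $\gamma\in\F_2$. So $(X^3)^h=X^3+\gamma X^4$ and $(X^5)^h=X^5$, whence $yy^h\in\gen g$.

Suppose that $g=b$ and $W=wF$. Both $g$ and $gh$ are single Jordan blocks, so $WX^i(h-1)\le WX^{i+2}$ for all $i$. Thus $y\in1+X^2F$, and $h^2\in1+X^4F$ since it commutes with $g$. From $g^h=gh^2$ we see that $h$ centralizes $X^2F$. So $wh^2=wy^2\in w\gen{g^4}$.

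Suppose that $g=b$ and $u\ne0$. As $X^2$ is central, $K=\ker X^2=\gen{u,wX^3,wX^4}$ and $WX^2$ are $P$-modules, and $W/K\cong WX^2$ has dimension $3$. Both $g$ and $gh$ are single Jordan blocks on it, so $h$ acts there as $1$ or $g^2$. Replacing $h$ by $hg^2$ if necessary, assume the former. Then $W(h-1)^2\le K(h-1)=\gen{u(h-1)}$. This lies in $WX^2$, because $K\cap WX^2$ is a hyperplane of $K$. So $W(h^2-1)$ is a submodule of $WX^2$ of dimension at most $1$. It therefore lies in $\gen{wX^4}$, and $wh^2\in w\gen{g^4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HA}]
Parts (a) and (b) are immediate. For $d\ge3$, Lemma~\ref{pgroup} applies. The Sylow $p$-subgroup of $R$ is not cyclic, as its exponent is less than $p^d$. Also $|R\cap V|\le p^2$, so $p^{d-2}$ divides $|G_\omega|$.

Let $p=3$. By Lemma~\ref{basic}, $|N|$ is $3$ or $9$, and $|R|$ is $27$ or $54$. If $|N|=3$, then $R$ has a central element of order $9$. This is a single Jordan block on $W$, so $R$ is abelian. If $|R|=54$, then $|N|=9$ and an involution inverts $N$, so $R=\Z_9{:}\Z_6$. We have $\GL_3(3)=\Z_2\times\SL_3(3)$, and the irreducible maximal subgroups of $\SL_3(3)$ are $\Sy_4$ and $\Z_{13}{:}\Z_3$. This gives (d).

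Let $p=2$. Then $R$ is a $2$-group by Lemma~\ref{basic}(b), so it is noncyclic of order $2^d$, as listed. The only irreducible subgroup of $\GL_3(2)$ of even order is $\GL_3(2)$ itself. The irreducible subgroups of $\GL_4(2)$ of order divisible by $4$ are those in (e) and $\GL_2(2)\otimes\GL_2(2)$; see \cite{Sims}. In the last case $R/(R\cap V)$ is a Sylow subgroup $\Z_2^2$ of $G_\omega$, whose fixed space on $V$ has dimension $1$. But then $R$ is of shape $\Z_4{:}\Z_4$, and $R\cap V=\Phi(R)\cong\Z_2^2$ is central, a contradiction.
\end{proof}

\section{Diagonal type}

Let $T$ be a nonabelian simple group and $k\ge2$. Write $D(T,k)=T^k.(\Out(T)\times\Sy_k)$ for the full diagonal group, of degree $|T|^{k-1}$. The kernel of its action on the simple factors consists of the $k$-tuples in $\Aut(T)^k$ whose entries are congruent modulo $T$. For $k=2$ this kernel is $\Hol(T)$.

\begin{lemma}\label{factors}
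A metacyclic transitive subgroup $R$ of $D(T,k)$ normalizes every simple factor.
\end{lemma}

\begin{proof}
Suppose that $R$ has an orbit of length at least $2$ on the factors. Passing to the orbits of the product of the other factors, we may assume that $R$ is transitive on the factors. Let $R_0$ be the kernel of this action and put $\mu=\mu(T)$. The projections $R_i\le\Aut(T)$ of $R_0$ are isomorphic, and so are those of $N\cap R_0$. Hence $|N\cap R_0|\le\mu$.

Let $k\ge3$. The cyclic group $R_0/(N\cap R_0)$ has order at most the exponent of $R_1$, which is at most $\mu^2$. So $|R_0|\le\mu^3<|T|^{3/2}$ by Lemma~\ref{mu}, and $|R/R_0|>60^{k-5/2}$. But $|R/R_0|\le6$ if $k=3$, and $|R/R_0|\le4^{k-1}$ in general, since elements of $\Sy_k$ have order at most $2^{k-1}$. This is a contradiction.

Let $k=2$. Replacing $b$ by $ab$ if necessary, assume that $b\notin R_0$. The two projections of $b^2$ are conjugate, so $o(b)\le2\mu$ and $|T|\le|R|\le4\mu^2$. By Lemma~\ref{mu}, $T$ is $\A_5$, $\A_6$ or $\PSL_2(7)$. Every prime divisor of $|T|$ divides $|R_1|$, and $R_1$ normalizes a subgroup whose order is the largest of them. This forces $T=\PSL_2(7)$ and $R_i\cong\AGL_1(7)$. Then $R\cap T^2$ has odd order, so $8\nmid|R|$, a contradiction.
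\end{proof}

\begin{theorem}\label{Diag}
Let $T^k\le G\le D(T,k)$, and let $R\le G$ be metacyclic and transitive. Then $k=2$, $G$ is primitive, and $T=\PSL_2(p)$ with $p\ge5$ prime, so that $T^2\le G\le T^2.\Z_2^2$. Moreover, $R=\Z_{p(p+1)/2}.\Z_{p-1}$, and no element of order $p$ in $R$ is centralized by a Hall $p'$-subgroup of $R$. If $p\equiv1\pmod4$, then $G\ge\Hol(T)$.
\end{theorem}

\begin{proof}
First let $k=2$. Then $G$ is primitive, as the diagonal is maximal in $T^2$. By Lemma~\ref{factors}, $R\le\Hol(T)$. Let $R_1,R_2\le\Aut(T)$ be its projections, and put $X=TR_1=TR_2$. Transitivity gives $X=R_1R_2$. So Theorem~\ref{AS} applies to the action of $X$ on the cosets of either $R_i$.

In that theorem, $L_\omega$ is metacyclic only in (b) with $d=2$ and in (c). The two actions cannot both be as in (b), since $\D_{2(q+1)}$ has no subgroup of order $q$. So $T=\PSL_2(p)$, and we may assume that $R_1$ has index at most $2$ in $\AGL_1(p)$ and that $R_2\le\D_{2(p+1)}$ is transitive on the projective line. As $R_1$ is a Frobenius group and $p\nmid|R_2|$, the claim about elements of order $p$ follows.

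The first projection of $N$ lies in $\Z_p\le T$. So the second lies in $T$ too, and it consists of rotations, being cyclic and normal in $R_2$. Thus $|N|$ divides $p(p+1)/2$. The first projection of $b$ has order dividing $p-1$. If $R_2$ is dihedral, then the second projection of $b$ is an involution, so $o(b)\mid p-1$. As $|R|\ge|T|$, we get $R=\Z_{p(p+1)/2}.\Z_{p-1}$. If $R_2=\Z_{p+1}$, then $R$ lies in $(\AGL_1(p)\times\Z_{p+1})\cap\Hol(T)$, which has order $|T|$ and the same shape.

Suppose that $p\equiv1\pmod4$ and $X=T$. Then $|R_1||R_2|=|T|$, so $R_1$ meets every conjugate of $R_2$ trivially. But both have even order and $T$ has one class of involutions. So $X\ne T$, and $G\ge T^2R=\Hol(T)$.

Now let $k\ge3$. By Lemma~\ref{factors}, we may pass to three of the factors. Send the coset of $(t_1,t_2,t_3)$ to $(t_1^{-1}t_2,t_1^{-1}t_3)$. Then $R$ acts transitively on $T\times T$ as a subgroup of $\Hol(T)\times\Hol(T)$. Both projections are as in the case $k=2$, and $p$ is the largest prime divisor of $|T|$. This contradicts Lemma~\ref{product}(b).
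\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be quasiprimitive of product action type. By \cite{Praeger}, $G$ acts faithfully on an invariant partition $\Delta^k$ of $\Omega$, with $k\ge2$, as a subgroup of $H\wr\Sy_k$. Here $H\le\Sym(\Delta)$ is almost simple and quasiprimitive, and $\Soc(G)=\Soc(H)^k$.

\begin{theorem}\label{PA}
If such a group $G$ has a metacyclic transitive subgroup $R$, then $k=2$, and one of the following holds for $\delta\in\Delta$.
\begin{itemize}
\item[(a)] $\A_m\le H\le\Sy_m$ in the natural action.
\item[(b)] $\PSL_d(q)\le H\le\PGaL_d(q)$ and $q^{d-1}{:}\SL_{d-1}(q)\trianglelefteq\Soc(H)_\delta\le\Pa_1$ or $\Pa_{d-1}$.
\item[(c)] $(H,H_\delta,p)$ is $(\PSL_2(11),\A_5,11)$, $(\M_{11},\M_{10},11)$ or $(\M_{23},\M_{22},23)$, and $R$ is $\Z_p^2$, $\Z_p\wr\Sy_2$ or $\Z_p\times(\Z_p{:}\Z_{(p-1)/2})$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m=|\Delta|$. By Lemma~\ref{product}, $k=2$ and $H$ has metacyclic transitive subgroups $R_1,R_2$. Assume that (a) and (b) fail, so that Theorem~\ref{AS}(c) or (d) applies to both.

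In rows 11, 14, 15, 16, 19, 23 and 24 of Table~\ref{tab1}, there is a prime $s$ for which the Sylow $s$-subgroups of both $R_i$ are noncyclic of order $m_s$. This contradicts Lemma~\ref{product}(a). In all other cases $\Z_p\le R_i\le\AGL_1(p)$, where $p$ is the largest prime divisor of $m$. Then Lemma~\ref{product}(b) gives $m=p$, which leaves rows 4, 17 and 21.

In these rows $R=\Z_p^2{:}D$, where $D\le\Z_{(p-1)/2}\wr\Sy_2$ acts faithfully on $\Z_p^2$ by monomial matrices. By Lemma~\ref{product}(b), $D$ fixes a nonzero vector. If this vector lies on a coordinate axis, then $D$ fixes that axis pointwise, so $|D|$ is $1$ or the prime $(p-1)/2$. If not, then $D$ contains no nontrivial diagonal matrix, so $|D|\le2$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the eight types of the O'Nan--Scott--Praeger theorem \cite{Praeger}. Theorems~\ref{HA}, \ref{AS}, \ref{Diag} and~\ref{PA} cover the affine, almost simple, holomorph simple, simple diagonal and product action types.

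A group of twisted wreath, holomorph compound or compound diagonal type lies in $D(T,k)\wr\Sy_\ell$ in product action, for some $k,\ell\ge2$. By Lemma~\ref{product}, $\ell=2$ and both projections $R_i$ are transitive subgroups of $D(T,k)$. Theorem~\ref{Diag} now contradicts Lemma~\ref{product}(b). So these three types do not occur.
\end{proof}

\end{document}
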